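\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate,xspace}

\newcommand{\NDLTL}{\textrm{ND-LTL}\xspace}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\renewcommand{\S}{\mathbin{\mathrm{S}}}
\newcommand{\Ue}{\mathbin{\mathrm{U}^=}}
\newcommand{\Se}{\mathbin{\mathrm{S}^=}}
\newcommand{\X}{\operatorname{X}}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\move}{\mathit{move}}

\title{Ordered Navigation on Data Words:\\ A Short Decidability Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
ND-LTL is a temporal logic on multi-attributed data words that navigates along tuples of data values respecting a tree order.
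Decker, Habermehl, Leucker and Thoma stated that satisfiability is decidable for its future and past fragments over finite words, and for the future fragment over infinite words.
We give a short proof of both finite-word results.
It shortens a model by cutting out a factor and uses neither automata nor counter systems.
The statement on infinite words cannot be proved: we show that this problem is undecidable, already for two attributes.
It becomes decidable when all class quantifiers have offset zero, which we prove with the same cutting technique.
\end{abstract}

\section{Introduction}

A trace of a system with unboundedly many objects can be written as a data word, in which each action is tagged with identifiers from an infinite domain.
Identifiers often form a hierarchy: a request belongs to a session, and a session to a client.
Kara, Schwentick and Zeume~\cite{KSZ} extended LTL to the logic BD-LTL, which can bind one identifier and follow its occurrences.
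Decker, Habermehl, Leucker and Thoma~\cite{DHLT} extended it further to \NDLTL, which binds an identifier together with its ancestors in the hierarchy.

The full logic is undecidable.
Its fragments $\NDLTL^+$ and $\NDLTL^-$ follow a bound identifier only into the future and only into the past, respectively.
The main theorem of~\cite{DHLT} (Theorem~7; all numbers refer to the arXiv version) asserts that satisfiability is decidable for
\begin{enumerate}[(a)]
\item $\NDLTL^+$ over finite words,
\item $\NDLTL^-$ over finite words, and
\item $\NDLTL^+$ over infinite words.
\end{enumerate}

\paragraph{Contributions.}
We give a direct proof of (a) and (b), for arbitrary tree orders and offsets (Section~\ref{sec:finite}).
To each position of a model we attach the tree of the identifiers seen so far, labeled by the subformulae they satisfy near that position.
If an earlier tree embeds into a later one, the factor between them can be removed.
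The lemmas of Higman and K\"onig then bound the length of a shortest model.
This one argument replaces the linearization of the attribute order, the translation to nested data automata, the simulation of registers, the translation to nested counter systems and the coverability algorithm of~\cite{DHLT}.

We do not prove (c), because \emph{it is false}.
Section~\ref{sec:undec} reduces non-halting of two-counter machines to this problem and locates the faulty step in~\cite{DHLT}.
The reduction combines nesting with \emph{offsets}, which compare data values at a fixed distance.
Both are needed.
Without nesting, one is within BD-LTL, which is decidable over infinite words~\cite[Theorem~3]{KSZ}.
Without offsets, (c) holds, as we prove in Section~\ref{sec:offsetfree}.
The three sections are independent of each other, and the results are as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
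 & finite words & infinite words\\ \hline
$\NDLTL^-$ & decidable (Thm.~\ref{thm:finite}) & undecidable \cite{DHLT}\\
$\NDLTL^+$ & decidable (Thm.~\ref{thm:finite}) & undecidable (Thm.~\ref{thm:undec})\\
$\NDLTL^+$, offset-free & decidable (Thm.~\ref{thm:finite}) & decidable (Thm.~\ref{thm:offsetfree})
\end{tabular}
\end{center}

\paragraph{Related Work.}
Cotton-Barratt, Murawski and Ong~\cite{CMO} reprove the finite-word emptiness result behind (a) and (b) for an equivalent automaton model, again via well-structured transition systems.
Their proof replaces the later steps of~\cite{DHLT} but still needs the translation from the logic.
Decker and Thoma~\cite{DT} decide a related Freeze LTL with ordered attributes through nested counter systems, and Balasubramanian and Schmidt~\cite{BS} sharpen the complexity bounds for it.
All these works, like~\cite{DHLT}, order trees of bounded height by embedding, and so do we.
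Bounding a shortest witness by the length of a controlled bad sequence is a standard technique~\cite{FFSS}, and well-quasi-orders were applied to forward-looking register automata in~\cite{DL,Fig}.
Our simplification is to apply these ideas to the truth values in a model, with no machine in between.

Claim (c) is repeated in~\cite{DT}, and we know of no earlier correction.
Our encoding of counters by pairs of nested values adapts Lemma~4 of~\cite{DHLT}.
The use of a budget to force an error-free simulation on a faulty machine comes from Mayr~\cite{Mayr}, Ouaknine and Worrell~\cite{OW}, and Demri and Lazi\'c~\cite{DL}.
Section~\ref{sec:offsetfree} takes from~\cite{DHLT} the split into a prefix and a recurrent tail, the scheduling of classes in the tail, and the induction on the nesting depth.
It replaces their saturation algorithm by a cut.

\paragraph{Example.}
Let attributes $x<y$ identify a session and a request within it.
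Consider the $\NDLTL^+$ formulae
\[
\G(\neg\mathit{close}\to\C^1_x @x),\qquad
\G(\mathit{close}\to\C^0_x\neg\X^=\top),\qquad
\G(\mathit{req}\to\C^0_y\X^=\mathit{ans}).
\]
They say that the session stays the same until it is closed, that a closed session never returns, and that the next occurrence of a request is its answer.
So a session can be closed only when no request is pending, and $\mathit{close}$ acts as a zero test.
On the other hand, nothing forbids an answer without a request.
Such surplus answers allow finite models to be shortened.
Over infinite words, the zero tests nevertheless suffice for undecidability.

\section{Preliminaries}

We write $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$, and $\epsilon$ for the empty word.
A subset of $\Gamma^\infty$ is \emph{regular} if it is accepted by a finite automaton with final states for finite words and B\"uchi states for infinite ones.
Regular languages are effectively closed under intersection, have decidable emptiness, and effectively include the languages defined in LTL with past operators~\cite{VW}.

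\subsubsection{Data Words and Vectors.}
Let $AP$ be a finite set of propositions and $A$ a finite, non-empty set of \emph{attributes} with a \emph{tree order}, that is, a partial order in which the elements below any attribute form a chain.
Let $k$ be the size of a longest chain.
As a word contains only countably many data values, we take them from $\Delta=\mathbb{N}$.
A \emph{data word} is a non-empty finite or infinite sequence $w=w_0w_1\ldots$ of letters $w_i=(a_i,\mathbf{d}_i)\in 2^{AP}\times\Delta^A$.

A \emph{vector} is a word over $\Delta$ of length at most $k$.
Under the prefix order, the vectors form a tree $V$ with root $\epsilon$.
If $x_1<\dots<x_m=x$ are the attributes up to $x$, we put $w_i[x]=\mathbf{d}_i(x_1)\cdots\mathbf{d}_i(x_m)$.
The vectors that \emph{occur} at position $i$ are $\epsilon$ and the $w_i[x]$ for $x\in A$.
They form a prefix-closed set.

\subsubsection{The Logic.}
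\emph{Position formulae} $\varphi$ and \emph{class formulae} $\psi$ of \NDLTL are given by
\begin{align*}
\varphi &::= \top\mid p\mid\neg\varphi\mid\varphi\land\varphi\mid\X\varphi\mid\Y\varphi\mid\varphi\U\varphi\mid\varphi\S\varphi\mid\C^r_x\psi,\\
\psi &::= \varphi\mid @x\mid\neg\psi\mid\psi\land\psi\mid\X^=\psi\mid\Y^=\psi\mid\psi\Ue\psi\mid\psi\Se\psi,
\end{align*}
where $p\in AP$, $x\in A$, and $r\in\mathbb{Z}$ is the \emph{offset}.
We evaluate all formulae at triples $(w,i,v)$ with $0\le i<|w|$ and $v\in V$; position formulae ignore $v$.
Propositions, Boolean connectives and the LTL operators $\X,\Y,\U,\S,\F,\G$ have their usual meaning, and $(w,i,v)$ satisfies
\begin{itemize}
\item $\C^r_x\psi$ iff $0\le i+r<|w|$ and $(w,i+r,w_i[x])\models\psi$;\footnote{In~\cite{DHLT} this clause is printed with $0\le i+r$ for BD-LTL and with $0<i+r$ for \NDLTL. Our results hold under both readings: the strict quantifier is our $\C^r_x(\psi\land\Y\top)$, and the formula of Section~\ref{sec:undec} has the same models either way.}
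\item $@x$ iff $w_i[x]=v$;
\item $\X^=\psi$ iff $v$ occurs at some $j>i$ and $(w,j,v)\models\psi$ for the least such $j$;
\item $\psi_1\Ue\psi_2$ iff $v$ occurs at some $j\ge i$ such that $(w,j,v)\models\psi_2$, and $(w,n,v)\models\psi_1$ whenever $v$ occurs at $n$ and $i\le n<j$.
\end{itemize}
The operators $\Y^=$ and $\Se$ are the mirror images of the last two.
A \emph{model} of $\varphi$ is a word $w$ with $(w,0,\epsilon)\models\varphi$.
The fragment $\NDLTL^+$ omits $\Y^=$ and $\Se$, and $\NDLTL^-$ omits $\X^=$ and $\Ue$.
Both retain all LTL operators and all offsets.

Given $\varphi$, let $\Phi$ consist of its subformulae, $\top$, all $p\in AP$ and all $@x$.
The \emph{type} $\tau_w(i,v)$ is the set of formulae of $\Phi$ that hold at $(w,i,v)$.
We put $\tau_w(i,v)=\emptyset$ if $i\in\mathbb{Z}$ is not a position of $w$.
An automorphism $g$ of the tree $V$ renames $w$ to the word $g(w)$ that has the same propositions and satisfies $g(w)_i[x]=g(w_i[x])$.
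Since formulae only test vectors for equality, $\tau_{g(w)}(i,g(v))=\tau_w(i,v)$.

\subsubsection{Labeled Trees.}
For finite labeled trees we write $T\sqsubseteq T'$ if there is an \emph{embedding}: an injection from $T$ to $T'$ that preserves the root, the parent relation and the labels.
An embedding between finite prefix-closed subsets of $V$ extends to an automorphism of $V$.
Indeed, going down level by level, a finite partial injection between two countably infinite sets of children extends to a bijection.

\begin{lemma}\label{lem:bound}
Given a finite set of labels and numbers $k,c$, one can compute $N$ such that every sequence $T_0,\dots,T_N$ of labeled trees of height at most $k$ with $|T_i|\le c(i+1)$ contains a pair $T_i\sqsubseteq T_j$ with $i<j$.
\end{lemma}

\begin{proof}
Call a sequence \emph{bad} if it has no such pair.
Higman's lemma~\cite{Hig} says that if a quasi-order has no infinite bad sequence, then neither do the finite lists over it, where a list is below another if it is dominated elementwise by a subsequence of the other.
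By induction on $k$, there is no infinite bad sequence of trees: pass to infinitely many trees with the same root label and apply Higman's lemma to their lists of immediate subtrees.
Up to isomorphism, the bad sequences that obey the size bound therefore form a finitely branching tree without infinite branches.
It is finite by K\"onig's lemma, so exhaustive search finds a length that no such sequence attains.
\qed
\end{proof}

\section{$\NDLTL^+$ is Undecidable over Infinite Words}\label{sec:undec}

We first turn the example into an encoding of faulty counter programs, and then show that these programs can detect their own faults.

A \emph{program} is a finite directed graph with an initial node whose edges carry instructions $\inc_c$, $\dec_c$ or $\zero_c$ for counters $c\in\{1,\dots,5\}$.
A \emph{run} is an infinite path $\theta_0\theta_1\ldots$ of edges from the initial node, together with valuations $\nu_0,\nu_1,\ldots\in\mathbb{N}^5$.
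The edge $\theta_t$ changes only its own counter $c$.
Here $\inc_c$ adds one and $\dec_c$ subtracts one, while the \emph{test} $\zero_c$ requires $\nu_t(c)=0$ and leaves $\nu_{t+1}(c)$ arbitrary.
A test with $\nu_{t+1}(c)>0$ is a \emph{gain}.
A run is \emph{exact} if $\nu_0=0$ and it has no gain.
It is \emph{recurrent} if it tests every counter infinitely often.

\begin{lemma}[Encoding]\label{lem:encoding}
For every program $P$ one can construct an $\NDLTL^+$ formula $\varphi_P$ over two attributes $x<y$, all of whose models are infinite, such that
\begin{enumerate}[(i)]
\item if $P$ has an exact recurrent run, then $\varphi_P$ has a model;
\item if $\varphi_P$ has a model, then $P$ has a recurrent run.
\end{enumerate}
\end{lemma}

\begin{proof}
We write a path in blocks of six positions, using edges and instructions as propositions.
Position $6t$ carries $\theta_t$.
If $\theta_t$ acts on counter $c$, then position $6t+c$ carries its instruction.
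No other propositions hold.
A plain LTL formula $\varphi_{\mathrm{path}}$ says that the word describes, in this way, an infinite path from the initial node that tests every counter infinitely often.
With $\zero:=\bigvee_c\zero_c$, let $\varphi_P$ be the conjunction of $\varphi_{\mathrm{path}}$ and
\[
\G(\neg\zero\to\C^6_x@x),\qquad
\G(\zero\to\C^0_x\neg\X^=\top),\qquad
\textstyle\bigwedge_c\G(\inc_c\to\C^0_y\X^=\dec_c).
\]

(i) For $0\le c\le5$, let the $x$-value at position $6t+c$ encode the pair consisting of $c$ and the number of instructions $\zero_c$ among $\theta_0,\dots,\theta_{t-1}$.
This satisfies the first two formulae.
In an exact recurrent run, the increments of $c$ can be matched injectively with later decrements of $c$ that precede the next test of $c$.
Give each matched pair of positions, and each remaining position, a $y$-value of its own.
This satisfies the third formula.

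(ii) Take a model $w$ and the path it describes.
Fix $c$ and $t$, and let $t'\ge t$ be least such that $\theta_{t'}$ tests $c$.
Define $\nu_t(c)$ as the number of $\dec_c$ minus the number of $\inc_c$ among $\theta_t,\dots,\theta_{t'}$.
These numbers change as the instructions require, so it remains to show $\nu_t(c)\ge0$.

By the first formula, the positions $6t+c,\,6(t+1)+c,\dots,6t'+c$ have the same $x$-value.
By the second, this value does not occur after $6t'+c$.
Map each $\inc_c$-position $i$ among them to the next occurrence $j$ of $w_i[y]$.
By the third formula, $j$ carries $\dec_c$.
It has the same $x$-value as $i$, so $j\le 6t'+c$.
The map is injective, since $i$ is the last occurrence of $w_j[y]$ before $j$.
Hence $\nu_t(c)\ge0$.
\qed
\end{proof}

Let $M$ be a deterministic machine with two counters $c_1,c_2$, initially zero.
In each non-halting state it either increments a counter, or branches on whether a counter is zero and decrements it if not.
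We assume that its initial state is not halting.
Whether $M$ halts is undecidable~\cite{Min}.

\begin{lemma}[Budget]\label{lem:budget}
From $M$ one can construct a program that has an exact recurrent run if $M$ does not halt, and no recurrent run if $M$ halts.
\end{lemma}

\begin{proof}
Name the five counters $c_1,c_2,b,e,n$.
The program repeats $\mathit{round}$ forever, where
\begin{align*}
\mathit{round} &= \inc_n\ \move(n)\ \mathit{pass}^*\ \zero_b\ \zero_e\ \zero_{c_1}\ \zero_{c_2},\\
\mathit{pass} &= \move(e)\ \move(c_1)\ \move(c_2)\ \dec_b\ \inc_n\ \mathit{sim},\\
\move(c) &= (\dec_c\ \inc_b)^*\ \zero_c.
\end{align*}
The part $\mathit{sim}$ starts in the initial state of $M$.
In a non-halting state it either ends with $\zero_b$, or executes $\dec_b\,\inc_e$ followed by one step of $M$.
In this step an increment of $c_i$ is $\dec_e\,\inc_{c_i}$, and a branch is a choice between $\zero_{c_i}$ and $\dec_{c_i}\inc_e$.
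No edge leaves a halting state.

Put $s=b+e+c_1+c_2$.
A pass without gains lowers $s$ by exactly one, and a pass with gains does not lower it.
If $M$ does not halt, there is an exact recurrent run whose $t$-th round makes $t$ passes, simulating $t-1,\dots,1,0$ steps of $M$.

Now let $M$ halt after $H$ steps, and suppose there is a recurrent run.
It has infinitely many rounds, since $n$ is tested once per round.
Let $m_t$ be the value of $s$ after $\move(n)$ in round $t$.
The four closing tests force $s=0$ after the passes of that round, so there are at least $m_t$ passes.
Each of them increments $n$, whence $m_{t+1}\ge m_t+1$.
Choose a round with $m_t>H$.
As $s$ falls to $0$ by at most one per pass, some pass takes it from $H+1$ to $H$.
That pass has no gain.
So its $\mathit{sim}$ starts with $b=H$ and $e=c_1=c_2=0$, follows $M$ faithfully, and cannot end before it has made $H$ steps.
It is then stuck in a halting state, a contradiction.
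\qed
\end{proof}

By the two lemmas, $\varphi_P$ has a model iff $M$ does not halt.

\begin{theorem}[Undecidability]\label{thm:undec}
Satisfiability of $\NDLTL^+$ over infinite data words is $\Pi^0_1$-hard, and thus undecidable, already for two attributes $x<y$.
\end{theorem}

The proof of (c) in~\cite{DHLT} breaks in the simulation of registers, which is used to check offsets (Lemma~3 and Appendices~B.2 and~D.2 there).
That construction lets the operations \emph{store} and \emph{free} on a register alternate, both globally and for each data value, and infers that each \emph{free} carries the value stored last.
However, all states of the class automaton are made initial, so a value may begin with \emph{free}.
The infinite word
\[
(\mathit{store},1)\,(\mathit{free},0)\,(\mathit{store},2)\,(\mathit{free},1)\,(\mathit{store},3)\,(\mathit{free},2)\cdots
\]
passes all these checks, although no \emph{free} carries the value stored last.
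On finite words the delay is impossible, since every stored value must be freed by the end.
The upper bound in~\cite{DHLT} for the future fragment of BD-LTL over infinite words uses the same lemma; we make no claim about that bound.

\section{Deciding Satisfiability of $\NDLTL^\pm$ over Finite Words}\label{sec:finite}

Fix an $\NDLTL^+$ formula $\varphi$, and let $R\ge1$ bound the absolute values of its offsets.
We first record that types obey local rules.
At a position $n$ of a finite word $w$, atoms and Boolean connectives are evaluated as usual, and any other $\chi\in\Phi$ belongs to $\tau(n,v)$ under the following condition.
\[
\begin{array}{l@{\qquad}l}
\chi & \text{condition}\\ \hline
\C^r_x\psi & \psi\in\tau(n+r,w_n[x])\\
\X\psi & \psi\in\tau(n+1,\epsilon)\\
\psi_1\U\psi_2 & \psi_2\in\tau(n,\epsilon),\text{ or }\psi_1\in\tau(n,\epsilon)\text{ and }\chi\in\tau(n+1,\epsilon)\\
\Y\psi,\ \psi_1\S\psi_2 & \text{as for $\X$ and $\U$, with $n-1$ in place of $n+1$}\\
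\X^=\psi & \text{if $v$ occurs at $n+1$: }\psi\in\tau(n+1,v);\\
 & \text{otherwise: }\chi\in\tau(n+1,v)\\
\psi_1\Ue\psi_2 & \text{if $v$ occurs at $n$: }\psi_2\in\tau(n,v),\text{ or }\psi_1\in\tau(n,v)\text{ and }\chi\in\tau(n+1,v);\\
 & \text{otherwise: }\chi\in\tau(n+1,v)
\end{array}
\]
We use two properties of these rules.
\begin{enumerate}[({R}1)]
\item The rules at $(n,v)$ read only the letters at $n$ and $n+1$, the types at $(n,v)$ and $(n+1,v)$, and types at pairs $(m,v')$ where $|m-n|\le R$ and $v'$ occurs at $n$.
\item The rules determine the types.
That is, let $\sigma$ assign subsets of $\Phi$ to a set of pairs that contains every pair read by the rules of its members.
If $\sigma$ is empty outside the positions of $w$ and obeys the rules at these positions, then it agrees with $\tau_w$.
\end{enumerate}
Property (R2) follows by induction on $\chi$, with an inner induction on $n$ that starts from the beginning of the word for $\S$ and from its end for $\U$, $\X^=$ and $\Ue$.

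\begin{definition}[Profile]
The \emph{profile} $P_i$ of $w$ at position $i$ is the tree of all vectors that occur at positions up to $i+R$, where $v$ is labeled by
\[
\bigl(\tau_w(i-R,v),\dots,\tau_w(i+R,v)\bigr).
\]
\end{definition}

\begin{lemma}[Cutting]\label{lem:cut}
If $w$ is a finite model of $\varphi$ and $P_i\sqsubseteq P_j$ for positions $i<j$, then $\varphi$ has a shorter model.
\end{lemma}

\begin{proof}
Extend the embedding to an automorphism $g$ of $V$.
Put $u=g(w)$ and $\delta=j-i$, and let $D=g(P_i)$ be the set of vectors occurring in $u$ at positions up to $i+R$.
Since the embedding preserves labels,
\begin{equation}\label{eq:seam}
\tau_u(n,v)=\tau_w(n+\delta,v)\qquad\text{for }v\in D\text{ and }|n-i|\le R.
\end{equation}
Types record $\top$, the propositions and all $@x$.
So for $|n-i|\le R$, equation~\eqref{eq:seam} shows that $u_n$ exists iff $w_{n+\delta}$ does, and that they are then equal (take $v=\epsilon$ and $v=u_n[x]$).
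Hence the word
\[
w'=u_0\cdots u_{i-1}\,w_j\,w_{j+1}\cdots w_{|w|-1}
\]
agrees with $u$ at all $n\le i+R$, and with $w$ shifted by $\delta$ at all $n\ge i-R$.
Define
\[
\sigma(n,v)=\begin{cases}
\tau_u(n,v) & \text{if }n\le i+R\text{ and }v\in D,\\
\tau_w(n+\delta,v) & \text{if }n\ge i,\text{ or if }n\ge i-R\text{ and }v\in D.
\end{cases}
\]
By~\eqref{eq:seam} the two cases agree where they overlap.
Thus $\sigma$ is defined whenever $n\ge i$ or $v\in D$, and it is empty outside the positions of $w'$.
We check with (R1) that it obeys the rules of $w'$ at each such pair $(n,v)$.

If $n<i$, then $v$ and all vectors occurring at $n$ lie in $D$.
Every pair read falls under the first case, so the rules are those of $u$ at $(n,v)$.

If $n\ge i$, the only pairs read to the left of $i$ are pairs $(m,v')$ with $n-R\le m<i$ and $v'$ occurring at $n$.
For these, $m\ge i-R$, and $v'\in D$ because $n<i+R$.
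Every pair read falls under the second case, so the rules are those of $w$ at $(n+\delta,v)$.

By (R2), $\tau_{w'}(0,\epsilon)=\sigma(0,\epsilon)=\tau_u(0,\epsilon)$, and this type contains $\varphi$.
\qed
\end{proof}

\begin{theorem}[Finite words]\label{thm:finite}
Satisfiability of $\NDLTL^+$ and of $\NDLTL^-$ is decidable over finite data words.
\end{theorem}

\begin{proof}
Profiles have height at most $k$, labels from a finite set, and size $|P_i|\le1+|A|(i+R+1)$.
Compute $N$ by Lemma~\ref{lem:bound} with $c=1+|A|(R+1)$.
By Lemma~\ref{lem:cut}, a shortest finite model of $\varphi$ has at most $N$ positions.
It uses at most $N|A|$ data values, so up to renaming there are finitely many candidates, and we evaluate $\varphi$ on each.

For $\varphi$ in $\NDLTL^-$, replace every temporal operator by its mirror image and negate all offsets.
The resulting $\NDLTL^+$ formula $\tilde\varphi$ holds at the last position of the reversal of $w$ iff $w$ is a model of $\varphi$.
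So $\varphi$ has a finite model iff $\F(\tilde\varphi\land\neg\X\top)$ has one.
\qed
\end{proof}

\section{Deciding Satisfiability without Offsets}\label{sec:offsetfree}

A formula is \emph{offset-free} if all its offsets are $0$.
We show that (c) holds for such formulae.
They constrain a data word only through the sequence of positions at which each vector occurs, so we first treat constraints of that form.

\subsection{Suffix-closed Systems}

A \emph{pattern} is an isomorphism type of finite labeled trees.
Its \emph{children} are the patterns of its immediate subtrees, listed with multiplicity.
A \emph{tree word} is a non-empty finite or infinite sequence $t_0t_1\ldots$ of finite, labeled, prefix-closed subsets of $V$ containing $\epsilon$.
The \emph{class string} of a vector $v$ lists, for those $n$ with $v\in t_n$, the pattern of the subtree of $t_n$ rooted at $v$.

\begin{definition}[System]
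Let $\Gamma$ be a finite set of patterns closed under taking children.
A \emph{$k$-system} is a tuple $(K_0,\dots,K_k)$ of regular languages of non-empty words over $\Gamma$, where $K_l$ uses only patterns of height at most $k-l$, and $K_1,\dots,K_k$ are closed under non-empty suffixes.
It \emph{accepts} a tree word if, for all $l$, every non-empty class string of a vector of length $l$ lies in $K_l$.
Its \emph{language} consists of the class strings of $\epsilon$ in accepted tree words.
\end{definition}

\begin{theorem}\label{thm:systems}
Emptiness of the language of a $k$-system is decidable.
\end{theorem}

When all patterns are paths, this gives the emptiness result for locally suffix-closed nested data automata in~\cite[Theorem~6]{DHLT}, which is therefore unaffected by Section~\ref{sec:undec}.
For the proof, fix a $k$-system with $k\ge1$ and language $L$.

\begin{lemma}\label{lem:prefix}
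One can compute $N$ such that, whenever $uz\in L$ with $u$ finite, also $u'z\in L$ for some $u'$ with $|u'|\le N$.
\end{lemma}

\begin{proof}
Take an accepted tree word $t_0t_1\ldots$ for $uz$.
On each non-empty class string, fix an accepting run of the automaton for the relevant $K_l$.
Let $Q_i$ consist of $\epsilon$ and the vectors in $t_0,\dots,t_{i-1}$, each labeled by the state its run has reached before position $i$.
Take $N$ from Lemma~\ref{lem:bound}, with $c$ the largest size of a pattern in $\Gamma$.

If $|u|>N$, then $Q_i\sqsubseteq Q_j$ for some $i<j<|u|$.
Extend the embedding to an automorphism $g$ and form the tree word $g(t_0)\cdots g(t_{i-1})\,t_jt_{j+1}\cdots$.
For $v\in Q_i$, the run of $v$ before $i$ followed by the run of $g(v)$ from $j$ on accepts the new class string of $g(v)$.
Every vector outside $g(Q_i)$ differs from $\epsilon$ and has a suffix of its old class string.
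So the new tree word is accepted.
This shortens $u$ and keeps $z$, and we repeat.
\qed
\end{proof}

A \emph{slot} of a word over $\Gamma$ is a position together with one entry in the list of children of its letter.
A \emph{thread} is a non-empty set of slots at distinct positions; read from left to right, it spells a word over $\Gamma$.
Let $L'$ be the language of the $(k-1)$-system $(K_1,\dots,K_k)$.
It is closed under non-empty suffixes, since $K_1,\dots,K_k$ are.
Moreover,
\begin{center}
$(*)$\quad a word of $K_0$ lies in $L$ iff its slots can be partitioned\\ into threads that spell words of $L'$.
\end{center}
For one direction, group the slots by the data value that names the child.
For the other, give each thread a data value of its own and prefix it to the vectors of a tree word witnessing that thread.

For $u\in\Gamma^*$ and $T\subseteq\Gamma$, let $T'$ be the set of children of letters of $T$, and consider the following properties.
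\begin{enumerate}[({P}1)]
\item $uz\in K_0$ for some $z\in T^\infty$ in which every letter of $T$ occurs infinitely often. (For $T=\emptyset$ this means $z=\epsilon$.)
\item The slots of $u$ can be partitioned into threads such that $L'\cap p\,(T')^\infty\neq\emptyset$ for every word $p$ spelled by one of them.
\item $L'\cap b\,(T')^\infty\neq\emptyset$ for every $b\in T'$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
$L\neq\emptyset$ iff (P1)--(P3) hold for some $T$ and some $u$ with $|u|\le N$.
\end{lemma}

\begin{proof}
($\Rightarrow$)
Write a word of $L$ as $uz$, where $u$ is finite and every letter of $z$ occurs in $z$ infinitely often.
By Lemma~\ref{lem:prefix} we may assume $|u|\le N$.
The set $T$ of letters of $z$ satisfies (P1).
Partition the slots of $uz$ as in $(*)$.
Restricting the threads to $u$ gives (P2).
Each $b\in T'$ fills some slot of $z$, and the suffix of its thread from that slot on gives (P3).

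($\Leftarrow$)
Take $z$ from (P1).
We partition the slots of $uz$ in stages, keeping the invariant that each $b\in T'$ fills infinitely many unused slots of $z$.
Any word of $(T')^\infty$ can then be spelled by unused slots of $z$ beyond any given position.
To preserve the invariant, skip an unused slot of every $b\in T'$ after each choice.

First extend each of the finitely many threads from (P2) in this way to a thread spelling a word of $L'$.
Then, as long as unused slots remain, take a leftmost one and extend it by (P3) to a new thread spelling a word of $L'$.
Each position has finitely many slots, so every slot is eventually used.
By $(*)$, $uz\in L$.
\qed
\end{proof}

Theorem~\ref{thm:systems} now follows by induction on $k$.
For $k=0$ the language is $K_0$.
For $k\ge1$, Lemma~\ref{lem:criterion} leaves finitely many pairs $(u,T)$ to try.
Property (P1) is non-emptiness of a regular language.
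Properties (P2) and (P3) reduce to finitely many emptiness tests for $(k-1)$-systems of the form $(K_1\cap p\,(T')^\infty,K_2,\dots,K_k)$.

\subsection{From Offset-free Formulae to Systems}

Let $\varphi$ be an offset-free $\NDLTL^+$ formula.
Call a pattern with labels from $2^\Phi$ \emph{consistent} if it satisfies the following.
\begin{enumerate}[(i)]
\item Each $@x$ lies in the label of exactly one node $v_x$, and the $v_x$ are exactly the nodes other than the root.
The parent of $v_x$ is $v_{x'}$ if $x'$ is the immediate predecessor of $x$, and the root if $x$ is minimal.
\item All labels contain $\top$, respect $\neg$ and $\land$, and contain the same position formulae.
A formula $\C^0_x\psi\in\Phi$ is among these iff $\psi$ lies in the label of $v_x$.
\end{enumerate}
Let $\Gamma$ be the finite set of consistent patterns and their subpatterns.
For $l\ge1$, let $K_l$ consist of the non-empty words of patterns of height at most $k-l$ whose root labels $\lambda_0\lambda_1\ldots$ satisfy, for all $n$ and all $\X^=\psi$ and $\psi_1\Ue\psi_2$ in $\Phi$,
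\begin{align*}
\X^=\psi\in\lambda_n &\iff \lambda_{n+1}\text{ exists and contains }\psi,\\
\psi_1\Ue\psi_2\in\lambda_n &\iff \psi_2\in\lambda_m\text{ and }\psi_1\in\lambda_n,\dots,\lambda_{m-1}\text{ for some }m\ge n.
\end{align*}
Let $K_0$ consist of the infinite words of consistent patterns whose root labels satisfy these conditions, the analogous ones for $\X,\Y,\U,\S$, and $\varphi\in\lambda_0$.
All conditions are expressible in LTL, and those for $l\ge1$ look only forward.
So $(K_0,\dots,K_k)$ is a $k$-system.

An infinite model of $\varphi$ yields an accepted tree word: let $t_n$ consist of the vectors occurring at $n$, labeled by their types.
Conversely, an accepted tree word defines an infinite data word $w$ by (i).
Its propositions at $n$ are those in the root label of $t_n$, and $w_n[x]$ is the node $v_x$ of $t_n$.
The vectors occurring at $n$ are then exactly the nodes of $t_n$.
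By induction on $\chi\in\Phi$, the label of $v$ in $t_n$ contains $\chi$ iff $(w,n,v)\models\chi$.
Here the class operators are handled by the class string of $v$, the LTL operators by that of $\epsilon$, and the quantifier by (ii).
The last case is where offset $0$ is needed: the bound vector is again a node of $t_n$.
Hence $w$ is a model of $\varphi$, and Theorem~\ref{thm:systems} gives the following.

\begin{theorem}[Infinite words]\label{thm:offsetfree}
Satisfiability of offset-free $\NDLTL^+$ is decidable over infinite data words, for arbitrary tree orders.
\end{theorem}

\end{document}
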